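\documentclass[reqno]{amsart}
\usepackage[a4paper,text={6.1in,8.6in},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\I}{\mathbb{I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tZ}{\widetilde{Z}}

\begin{document}

\title[Riddled basins at a hysteretic blowout]{Scaling laws for riddled basins at a hysteretic blowout bifurcation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how a riddled basin disappears at a hysteretic blowout bifurcation. The systems are nonlinear skew products over expanding interval maps, with fibers of any dimension and fiber maps that need not be monotone or invertible. Let $\lambda$ be the normal Lyapunov exponent and $\sigma^2$ its asymptotic variance. We prove that the basin has volume asymptotic to $2\V|\lambda|/\sigma^2$ as $\lambda\uparrow0$ and is null for $\lambda\ge0$, and that the mean lifetime of the chaotic transient is asymptotic to $\V/\lambda$ as $\lambda\downarrow0$. The constant $\V$ is the same on both sides and is given by a formula in terms of the critical map. A universal function describes the lifetime distribution across the critical window. For the two-parameter family of Rabiee, Ghane, Zaj and Karimi we also decide, for every parameter, which basins have positive volume, and off the diagonal which are riddled. This corrects their riddling theorem.
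\end{abstract}
\maketitle

\section{\textbf{Introduction}}

A chaotic attractor inside an invariant subspace may attract a set of positive volume although every open set contains a positive volume of points that go elsewhere. Such \emph{riddled basins} were discovered by Alexander, Yorke, You and Kan \cite{AYYK}; see also \cite{Kan,ABS}. The stability of the attractor is governed by its normal Lyapunov exponent $\lambda$, and a \emph{blowout bifurcation} takes place when $\lambda$ passes through zero. The blowout is \emph{hysteretic} if the released orbits leave for a distant attractor \cite{OS}.

Rabiee, Ghane, Zaj and Karimi \cite{RGZK} studied these phenomena for a skew product over the doubling map. The fiber maps over its two branches are
\begin{equation}\label{cubic}
g_1(y)=y+y(1-y)(y-\beta_1),\qquad g_2(y)=y-y(1-y)(y-\beta_2),
\end{equation}
where $y\in[0,1]$ and $\beta_1,\beta_2\in(0,1)$. They found regions in which the invariant lines $y=0$ and $y=1$ are locally riddled attractors or chaotic saddles, and they located the blowout curves. Their results do not say how large the basin is near these curves, what happens on them, or how long the transient lasts beyond them.

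Ott et al.\ \cite{O1,O2} approached such questions through a diffusion approximation. It predicts that the fraction of points at distance $|y|$ from the subspace that miss the basin scales like $|y|^{2|\lambda|/\sigma^2}$, where $\sigma^2$ is the asymptotic variance of the normal growth. For interval fiber maps with negative Schwarzian derivative, Keller \cite{Kel} computed the exact exponent at a fixed parameter, and Ghane and Kesseb\"ohmer \cite{GK} added a multifractal analysis. These are statements about logarithms as $y\to0$, and they do not give the volume of the basin. At $\lambda=0$, qualitative results for monotone interval fibers can be found in \cite{Kel,GH,HR}.

Sharp asymptotics are known in neighbouring settings. Wachtel \cite{Wa} treated ladder epochs of random walks with small drift. At zero drift, persistence probabilities were found for products of random matrices in \cite{GLP} and for Birkhoff sums in \cite{GQX}. Recently Chalhoub, Lamb and Rasmussen \cite{CLR} obtained critical exponents and near-critical limits for crossings and residence times of i.i.d.\ matrix products. For nonlinear stochastic differential equations, Baxendale \cite{Bax} proved that the invariant measure born at a non-hysteretic blowout scales linearly in $\lambda$. To our knowledge, the asymptotic volume of the basin at the hysteretic blowout of a nonlinear, chaotically driven system has not been determined before.

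We consider families
\begin{equation}\label{skew}
F_t:\I\times Y\to\I\times Y,\qquad F_t(x,y)=(f_t(x),g_t(x,y)),\qquad g_t(x,0)=0,
\end{equation}
where $\I=[0,1]$, $f_t$ is expanding and $Y\subset\R^d$. Write $(x_n,y_n)=F_t^n(x,y)$. Suppose that $A_0=\I\times\{0\}$ undergoes a hysteretic blowout at $t_0$, in the sense of conditions (H1)--(H4) below. Fix a small $r>0$, and define the \emph{lifetime} $T=\#\{n\ge0:|y_n|\le r\}$. Our main result, Theorem~\ref{main}, implies that as $(t,s)\to(t_0,0)$,
\begin{equation}\label{master}
\int(1-e^{-sT})\,dm=(\V+o(1))\,\frac{\sqrt{\lambda^2+2\sigma^2s}-\lambda}{\sigma^2},
\qquad
\V=\lim_{n\to\infty}\int\log^+\frac r{|y_n|}\,dm .
\end{equation}
Here $m$ is Lebesgue measure, and $\V\in(0,\infty)$ is computed along the orbits of $F_{t_0}$. Thus one constant governs the system before, at and after the blowout:
\[
m(\B(A_0))\sim\frac{2\V|\lambda|}{\sigma^2}\ \ (\lambda\uparrow0),\qquad
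m\{T>n\}\sim\V\sqrt{\frac2{\pi\sigma^2n}}\ \ (\lambda=0),\qquad
\int T\,dm\sim\frac\V\lambda\ \ (\lambda\downarrow0).
\]
The theorem also holds on each horizontal line, uniformly in its distance to $A_0$. It therefore justifies the diffusion approximation of \cite{O1,O2} for the basin fraction, with a correction due to the nonlinearity.

For the family \eqref{cubic} we obtain these laws along both blowout curves, together with a phase diagram for all parameters (Theorem~\ref{family}). Off the diagonal, the sign of $\beta_2-\beta_1$ decides which basin can be riddled. Across the diagonal, the volumes of both basins jump by exactly $1/2$.

The proof uses standard pairs \cite{Dol}, Le Page's contraction argument on projective space (see \cite{BL}), and exponential sub- and supermartingales in the spirit of \cite{BS}. These tools give \eqref{master} only up to a bounded factor. To find the constant, we apply the rough estimate after a long fixed time, when most orbits have escaped and its error term has become small. No regularity of the basin in the parameter is needed.

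Section 2 contains the definitions and hypotheses. Section 3 treats the normal cocycle. In Section 4 the logarithmic distance to $A_0$ is studied as a random walk. The scaling laws are proved in Section 5 and applied to \eqref{cubic} in Section 6.

\section{\textbf{Terminology}}

\subsection{Basins and riddling}
The \emph{basin} $\B(A)$ of a compact invariant set $A$ consists of the points whose $\omega$-limit set lies in $A$. In particular $\B(A_0)=\{y_n\to0\}$. We call $\B(A)$ \emph{riddled} if it has positive measure and its complement meets every non-empty open set in positive measure. It is \emph{riddled with} $\B(A')$ if the complement can be replaced by $\B(A')$.

\subsection{Skew products and the normal exponent}
Let $Y\subset\R^d$ be compact and convex, with non-empty interior and $0\in Y$. The parameter $t$ ranges over a metric space. The map $f_t$ has a fixed finite number of branches, each of which is mapped onto $\I$. Its inverse branches $h_i$ are $C^2$ and satisfy $0<|h_i'|<1$. The maps $G_i(x,y)=g_t(h_i(x),y)$ are $C^2$ on $\I\times Y$. Both $h_i$ and $G_i$ depend continuously on $t$ in the $C^2$ topology. Conditions on $f_t$ and $g_t$ are understood on each closed branch. We often omit $t$ from the notation.

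Put $Q(x)=D_yg(x,0)$ and $Q^n(x)=Q(f^{n-1}x)\cdots Q(x)$. The map $f$ has an ergodic invariant probability equivalent to Lebesgue measure. The \emph{normal exponent} $\lambda=\lambda(t)$ is the top Lyapunov exponent of $Q$ for this measure. We assume the following at $t_0$.

\begin{enumerate}
\item[(H1)] Each $Q(x)$ is invertible, and $g(x,y)\ne0$ for $y\ne0$. Moreover, either every $g_t$ is independent of $x$ on each branch (the \emph{step case}), or $\|D_yg\|<|f'|$ and $\|Q\|\|Q^{-1}\|<|f'|$ everywhere.
\item[(H2)] If $d\ge2$, the top exponent of $Q$ is simple, and $\frac1n\log|Q^n(x)v(x)|\to\lambda$ for a.e.\ $x$ whenever $v:\I\to\R^d\setminus\{0\}$ is Lipschitz. In the step case this is required only for constant $v$.
\item[(H3)] $\lambda(t_0)=0$, and $\sigma^2:=\lim_n\frac1n\int_0^1(\log|Q^n(x)e|)^2dx>0$ for a unit vector $e$.
\end{enumerate}

The limit in (H3) exists and is independent of $e$ by Lemma~\ref{linear}. For $d=1$, condition (H2) is void, and $\sigma>0$ as soon as some periodic orbit has a non-zero normal exponent \cite[Chapter 4]{PP}. In the step case over a piecewise affine base, (H2) holds if the matrices generate a strongly irreducible and proximal semigroup \cite[Chapter III]{BL}.

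Below, $C$ and $q\in(0,1)$ denote constants that are uniform for $t$ near $t_0$. This neighbourhood of $t_0$ may depend on constants chosen earlier. By (H1) and compactness,
\begin{equation}\label{basic}
C^{-1}|y|\le|g(x,y)|\le C|y|,\qquad |g(x,y)-Q(x)y|\le C|y|^2 .
\end{equation}

\subsection{Admissible pairs}
Fix constants $a\ge0$ and $b,r_0>0$, and let $w(y)=\min(|y|,r_0)$. An \emph{admissible pair} $\ell=(\gamma,\rho)$ consists of a Lipschitz curve $\gamma:\I\to Y\setminus\{0\}$ and a probability density $\rho$ on $\I$ such that
\[
|\gamma'|\le a\,w(\gamma),\qquad \log\rho\ \text{ is $b$-Lipschitz}.
\]
Its \emph{children} $(\gamma_i,\rho_i)$ and their probabilities $p_i$ are
\[
\gamma_i(x)=G_i(x,\gamma(h_ix)),\qquad \rho_i=p_i^{-1}\,(\rho\circ h_i)\,|h_i'|,\qquad p_i=\int_{h_i(\I)}\rho .
\]
Iterating gives the \emph{descendants} of $\ell$. A \emph{linear pair} $(v,\rho)$ is defined in the same way, with $v:\I\to\R^d\setminus\{0\}$ satisfying $|v'|\le a|v|$ and with children $v_i=(Qv)\circ h_i$. Every admissible pair is also a linear pair.

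\begin{lemma}\label{pairs}
The constants can be chosen, with $a=0$ in the step case, so that for $t$ near $t_0$ both classes are closed under taking children. The $p_i$ are bounded below by a constant $p_*>0$.
\end{lemma}
\begin{proof}
We have $|(\log\rho_i)'|\le b\max|h_i'|+\max|h_i''/h_i'|$, which is at most $b$ for large $b$. The bound on $p_i$ follows from $\rho\ge e^{-b}$. In the step case constant curves have constant children.

In the other case, for small $r_0$ there is $\chi<1$ with $\|D_yg\|\,w(y)\le\chi|f'|\,w(g)$. Where $|g|\ge r_0$ this follows from $\|D_yg\|<|f'|$. Where $|g|<r_0$ it follows from $\|Q\|\|Q^{-1}\|<|f'|$, since $|y|\le Cr_0$ there. Also $|\partial_xG_i|\le C|y|\le C'w(G_i)$. Hence $|\gamma_i'|\le(C'+\chi a)\,w(\gamma_i)$, and any $a\ge C'/(1-\chi)$ works. The same computation with $|\cdot|$ in place of $w$ treats linear pairs.
\end{proof}

We fix these constants. Let $\PP_\ell$ and $\E_\ell$ refer to the orbit of $(x,\gamma(x))$, where $x$ has density $\rho$. The first $n$ branches visited by $x$ determine a \emph{cylinder} of length $n$ and a descendant $\ell_n=(\gamma_n,\rho_n)$. Given this cylinder, $x_n$ has density $\rho_n$ and $y_n=\gamma_n(x_n)$. So $(\ell_n)$ is a Markov chain. The horizontal line at height $y\neq0$ is the admissible pair $\ell_y=(y,1)$.

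We shall use the exponential mixing of the base. If $\mathcal L$ is the transfer operator of $f_t$ and $\rho_t^*$ its invariant density, then
\begin{equation}\label{mix}
\|\mathcal L^n\rho-\rho^*_t\|_{L^1}\le Cq^n
\end{equation}
for all densities $\rho$ as above. The constants depend only on $b$ and on the expansion and distortion bounds \cite{KKM}.

\subsection{Hysteretic blowouts}
The last hypothesis says that released orbits are captured away from $A_0$.
\begin{enumerate}
\item[(H4)] There are $r_1>0$ and a compact set $Y_1\subset Y\cap\{|y|>r_1\}$ with two properties.
\begin{enumerate}
\item[(a)] Under $F_{t_0}$, every admissible curve has a descendant with values in any prescribed neighbourhood of $Y_1$.
\item[(b)] For each $\eps>0$ there is an open neighbourhood $W$ of $Y_1$ in $Y$ such that $\PP_\ell(|y_n|\le r_1\text{ for some }n)\le\eps$ for all $t$ near $t_0$ and all admissible $\ell$ with $\gamma(\I)\subset W$.
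\end{enumerate}
\end{enumerate}

The second attractor may be a trapping region or a Milnor attractor with a riddled basin of its own.

\begin{lemma}\label{criteria}
Condition {\rm(H4b)} holds, for some $r_1$, in each of the following cases.
\begin{enumerate}
\item[(i)] $0\notin Y_1$, and $g_{t_0}(\I\times Y_1)$ lies in the interior of $Y_1$ relative to $Y$.
\item[(ii)] $Y=[0,1]$, $Y_1=\{1\}$ and $g_t(x,1)=1$ for all $t$, while at $t_0$ we have $\partial_yg(x,1)\ne0$ and the normal exponent at $y=1$ is negative.
\end{enumerate}
\end{lemma}
\begin{proof}
In case (i), a neighbourhood of $Y_1$ is mapped into $Y_1$ for all $t$ near $t_0$.

In case (ii), let $\omega$ range over the cylinders of length $N$, with probabilities $p_\omega$. Let $c_\omega$ be the supremum of $\log|\partial y_N/\partial y|$ over $x\in\omega$ and $y\ge1-\delta$. By \eqref{mix} and bounded distortion we can choose $N$, and then $\delta$, so that $\sum p_\omega c_\omega\le-1$ for all admissible densities and all $t$ near $t_0$. Then $\sum p_\omega e^{\eta c_\omega}\le1$ for a small $\eta>0$. Put $\Delta_n=\max|1-\gamma_n|$. The process $\Delta_{jN}^\eta$, stopped when $\Delta_{jN}>\delta$, is a supermartingale. So with probability at least $1-(\Delta_0/\delta)^\eta$ it is never stopped. On that event $|1-y_n|\le C^N\delta$ for all $n$, and we may assume $C^N\delta<1/2$.
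\end{proof}

\begin{remark}
In case (ii), condition (H4a) holds if $f_{t_0}$ has a fixed point $x_*$ such that $g(x_*,y)>y$ on $(0,1)$ and $\partial_yg(x_*,0)>1>\partial_yg(x_*,1)$. Indeed, then $g(x,y)-y\ge c\,y(1-y)$ for $x$ near $x_*$, with $c>0$. The descendants along the branch of $x_*$ therefore tend uniformly to $1$. This covers families of the type introduced by Kan \cite{Kan}, and the quadratic family of \cite{GK}.
\end{remark}

\section{\textbf{The normal cocycle near the blowout}}

In this section $\ell=(v,\rho)$ is a linear pair. We give $\R\mathrm P^{d-1}$ the metric $\sin\angle$.

\begin{lemma}\label{equi}
Let $\psi$ be a bounded Borel function on $\I\times\R\mathrm P^{d-1}$ that is uniformly Lipschitz in the second variable. Let $\|\psi\|$ be the sum of its supremum norm and its Lipschitz constant. For $t$ near $t_0$ there is a number $\langle\psi\rangle_t$ such that, for all linear pairs,
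\[
\big|\E_\ell\,\psi(x_n,Q^n(x)v(x))-\langle\psi\rangle_t\big|\le C\|\psi\|q^n .
\]
\end{lemma}
\begin{proof}
We first show that any two linear pairs $(v,\rho)$ and $(\tilde v,\rho)$ satisfy
\begin{equation}\label{contr}
\int\sin\angle(Q^nv,Q^n\tilde v)\,\rho\,dx\le Cq^n .
\end{equation}
This is trivial for $d=1$. For $d\ge2$ put
\[
\xi_n(x)=\log\frac{\|\wedge^2Q^n(x)\|\,|v(x)|^2}{|Q^n(x)v(x)|^2},
\]
and let $\bar\xi_n(x)$ be the supremum of $\xi_n$ over the cylinder of length $n$ containing $x$. By Lemma~\ref{pairs}, $\log|Q^nv|$ oscillates by at most $a$ on such a cylinder. Applied to constant vectors, this gives $\|Q^n(x')Q^n(x)^{-1}\|\le e^a$ for $x,x'$ in the cylinder. Hence $\bar\xi_n\le\xi_n+6a$.

At $t_0$, (H2) shows that $\xi_n/n$ converges boundedly and almost everywhere to a negative constant, the second exponent minus the first. So each $\ell$ has an $n(\ell)$ with $\E_\ell\bar\xi_{n(\ell)}<-1$. This inequality is open in $(t,\ell)$, and the linear pairs with $|v(0)|=1$ form a compact set in the uniform topology. We may therefore take $n(\ell)\le N$ for all $\ell$ and all $t$ near $t_0$. It follows that $\E_\ell e^{\eta\bar\xi_{n(\ell)}}\le1-\eta/2$ for a small $\eta\in(0,1)$.

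The quantities $\bar\xi_n$ are subadditive along the chain of descendants. Thus $\alpha_n=\sup_\ell\E_\ell e^{\eta\bar\xi_n}$ satisfies $\alpha_n\le(1-\eta/2)\max_{1\le j\le N}\alpha_{n-j}$ for $n\ge N$, and it decays exponentially. If $\tilde\xi_n$ is the function associated with $\tilde v$, then $\sin\angle(Q^nv,Q^n\tilde v)\le\min(1,e^{(\xi_n+\tilde\xi_n)/2})\le e^{\eta(\xi_n+\tilde\xi_n)/2}$. The Cauchy--Schwarz inequality gives \eqref{contr}.

Now let $n\ge2j$. Condition on the cylinder of length $n-j$, and use \eqref{contr} to replace each descendant of $v$ by a fixed vector $e$. Up to an error $C\|\psi\|q^j$, the expectation becomes
\[
\int\psi(f^jx,Q^j(x)e)\,\mathcal L^{n-j}\rho\,dx .
\]
By \eqref{mix} we can replace $\mathcal L^{n-j}\rho$ by $\rho_t^*$, with an error of the same order. The resulting number depends on neither $\ell$ nor $n$, and the lemma follows.
\end{proof}

Let $\phi(x,v)=\log(|Q(x)v|/|v|)$, $\phi_j=\phi(x_j,Q^j(x)v(x))$ and $S_n=\phi_0+\dots+\phi_{n-1}$. Fix $r$ with $0<r\le r_1e^{-2a}$. The \emph{depth} of a pair and its \emph{corrected depth} are
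\[
Z(\ell)=\int\log\frac r{|v(x)|}\,\rho(x)\,dx,\qquad \tZ(\ell)=Z(\ell)-\sum_{j\ge0}(\E_\ell\phi_j-\lambda).
\]

\begin{lemma}\label{linear}
For $t$ near $t_0$ the following hold.
\begin{enumerate}
\item[(a)] $|\E_\ell\phi_j-\lambda(t)|\le Cq^j$, and $\lambda$ is continuous in $t$.
\item[(b)] At $t_0$, $\frac1n\E_\ell S_n^2\to\sigma^2$ uniformly in $\ell$.
\item[(c)] $|\tZ-Z|\le C_0$ for a constant $C_0$, and $\sum_ip_i\tZ(v_i,\rho_i)=\tZ(v,\rho)-\lambda$.
\item[(d)] There is $\kappa\in(0,1]$ such that $|\tZ(v,\rho)-\tZ(\tilde v,\rho)|\le C\delta^\kappa$ whenever $|v-\tilde v|\le\delta|v|$ and $\delta\le1/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By Oseledets' theorem and Fubini's theorem, there is a vector $e$ such that $\frac1n\log|Q^n(x)e|\to\lambda$ for a.e.\ $x$. Hence $\langle\phi\rangle_t=\lambda(t)$, and Lemma~\ref{equi} gives the estimate. It exhibits $\lambda$ as a uniform limit of continuous functions of $t$.

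(b) Let $n\ge1$ and $i=\lceil n/2\rceil$. The function $\phi_j$ oscillates by $O(q^i)$ on each cylinder of length $j+i$. By (a), the conditional mean of $\phi_{j+n}$ on such a cylinder is $O(q^{n-i})$. So $|\E_\ell\phi_j\phi_{j+n}|\le Cq^{n/2}$. For fixed $n\ge0$, Lemma~\ref{equi} applied to $\phi(x,v)\phi(f^nx,Q^n(x)v)$ shows that $\E_\ell\phi_j\phi_{j+n}$ tends to a limit $c_n$ as $j\to\infty$, uniformly in $\ell$. Expanding the square proves (b), with $\sigma^2=c_0+2\sum_{n\ge1}c_n$.

(c) The bound follows from (a). The identity follows from the formula
\[
\tZ(\ell)=\lim_{n\to\infty}\Big(n\lambda+\E_\ell\log\frac r{|Q^nv|}\Big).
\]

(d) The depths differ by at most $2\delta$. The $j$-th terms of the two series differ by at most $\min(Cq^j,C^{j+1}\delta)$, and the sum of these bounds is $O(\delta^\kappa)$ for some $\kappa>0$.
\end{proof}

\section{\textbf{Random walk model}}

We return to admissible pairs and the nonlinear dynamics. Write $Z_n=Z(\ell_n)$. By admissibility and \eqref{basic}, there is a constant $K$ such that
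\begin{equation}\label{steps}
\big|Z_n-\log(r/|y_n|)\big|\le a,\qquad |Z_{n+1}-Z_n|\le K .
\end{equation}
Define the return probability and the number of visits to a band by
\[
R(\ell)=\PP_\ell(Z_n\ge-a\text{ for some }n\ge0),\qquad \nu_L=\#\{n\ge0:-a\le Z_n\le L\}.
\]
Since $Z_n\ge-a$ implies $|y_n|\le r_1$, condition (H4b) gives $R(\ell)\le\eps$ when the curve of $\ell$ lies in $W$. The set $\mathcal K_L$ of admissible pairs with $Z\le L$ is compact in the uniform topology.

\begin{lemma}\label{escape}
Given $L$ and an open neighbourhood $W$ of $Y_1$, there are $N$ and $p>0$ with the following property for $t$ near $t_0$. From any $\ell\in\mathcal K_L$, the chain reaches a curve in $W$ within $N$ steps with probability at least $p$. Consequently, $\E_\ell\nu_L\le C_LR(\ell)$ for all admissible $\ell$.
\end{lemma}
\begin{proof}
The first claim follows from (H4a), continuity and compactness, with $p=p_*^N$. Now take $W$ from (H4b) with $\eps=1/2$. After a visit to the band at time $n$, there is conditional probability at least $p/2$ that no visit occurs after time $n+N$. Therefore $\PP_\ell(\nu_L>j(N+1))\le(1-p/2)^jR(\ell)$.
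\end{proof}

Put $D(\ell)=\max(\tZ(\ell),0)$ if $Z(\ell)\ge0$, and $D(\ell)=0$ otherwise. Then
\begin{equation}\label{DZ}
|D-Z^+|\le C_0\mathbf 1_{\{Z\ge0\}}\le C_0R .
\end{equation}
Write $D_n=D(\ell_n)$. Far from $Y_1$ and close to $A_0$, this process behaves like a random walk with drift $-\lambda$ and variance $\sigma^2$.

\begin{lemma}\label{blocks}
Let $0<\delta\le1/4$. There are $k\ge1$ and positive constants $L,C,c$ and $\vartheta_0\le\kappa$ with the following properties. If $t$ is near $t_0$ and $Z=Z(\ell)>L$, then $Z_0,\dots,Z_k\ge0$ and
\begin{gather}
|\E_\ell(D_k-D_0)+k\lambda|\le Ce^{-\kappa Z},\label{mean}\\
\Big|\log\E_\ell e^{-\vartheta(D_k-D_0)}-k\big(\lambda\vartheta+\tfrac12\sigma^2\vartheta^2\big)\Big|
\le\tfrac12\delta k\sigma^2\vartheta^2+C\vartheta^3+C\vartheta e^{-\kappa Z}\quad(0<\vartheta\le1),\label{cumulant}\\
\E_\ell e^{-\vartheta_0(D_k-D_0)}\ge1+c.\label{gain}
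\end{gather}
\end{lemma}
\begin{proof}
We shall take $L>kK+C_0$, so that $Z_n\geq0$ and $D_n=\tZ(\ell_n)$ for $n\le k$. The nonlinear and the linear children of a pair have the same probabilities and densities. By \eqref{basic}, their curves differ by a relative error $O(e^{-Z})$. Parts (c) and (d) of Lemma~\ref{linear}, applied $k$ times, give \eqref{mean}.

By \eqref{basic}, \eqref{steps} and Lemma~\ref{linear}(c),
\[
|D_k-D_0+S_k|\le2C_0+2a+C_ke^{-Z}.
\]
By Lemma~\ref{linear}(b), the $L^2$ norm of $S_k$ at $t_0$ is $\sigma\sqrt k\,(1+o(1))$ as $k\to\infty$, uniformly in $\ell$. For fixed $k$ this norm is continuous in $t$, again uniformly in $\ell$. Choose $k$ large, then $L$ large, and then $t$ near $t_0$. Using \eqref{mean} we obtain $|\operatorname{Var}_\ell(D_k)-k\sigma^2|\le\delta k\sigma^2$. Since $|D_k-D_0|\le kK+2C_0$, a second order Taylor expansion in $\vartheta$ gives \eqref{cumulant}. The constant $C$ depends on $k$, but it does not change when $L$ is increased.

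Finally choose $\vartheta_0\le\kappa$ with $C\vartheta_0\le k\sigma^2/16$. Increase $L$ until $Ce^{-\kappa L}\le k\sigma^2\vartheta_0/16$, and restrict $t$ so that $|\lambda|\le\sigma^2\vartheta_0/16$. Then \eqref{cumulant} gives $\log\E_\ell e^{-\vartheta_0(D_k-D_0)}\ge\frac3{16}k\sigma^2\vartheta_0^2$.
\end{proof}

The $j$-th \emph{block} consists of the times $jk,\dots,(j+1)k$. Call it \emph{deep} if $Z_{jk}>L$. Call it \emph{shallow} if it is not deep but contains a time with $Z_n\ge0$. There are at most $2\nu_{L+kK}$ shallow blocks, so their expected number is at most $CR(\ell)$.

Let $T_n^*=\#\{i<n:Z_i\ge0\}$ and $T^*=\lim_nT_n^*$. For $s\ge0$ and $\vartheta>0$ define
\[
X_j=\exp(-sT^*_{jk}-\vartheta D_{jk})\in(0,1].
\]
A shallow block changes $X_j$ by at most $C(s+\vartheta)$. A block that is neither deep nor shallow does not change it. Hence, uniformly in $J$,
\begin{equation}\label{tele}
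\E_\ell X_J-X_0=\E_\ell\sum_{j<J,\ j\text{ deep}}\E_\ell(X_{j+1}-X_j\mid\ell_0,\dots,\ell_{jk})+O\big((s+\vartheta)R(\ell)\big).
\end{equation}

\begin{lemma}\label{green}
For $t$ near $t_0$ and all admissible $\ell$,
\begin{equation}\label{sum}
\E_\ell\sum_{j\text{ deep}}e^{-\kappa Z_{jk}}\le CR(\ell).
\end{equation}
Almost surely, either $Z_n\to\infty$ or $Z_n<-a$ for all large $n$. In the first case $y_n\to0$ and $T=T^*=\infty$. In the second case $T$ and $T^*$ are finite and $|T-T^*|\le\nu_a$.
\end{lemma}
\begin{proof}
Use \eqref{tele} with $s=0$ and $\vartheta=\vartheta_0$. We have $|\E_\ell X_J-X_0|\le R(\ell)$, because $X_J=X_0=1$ unless some $Z_n\ge0$. By \eqref{gain}, each deep term is at least $ce^{-\vartheta_0D_{jk}}\ge c'e^{-\kappa Z_{jk}}$ for some $c'>0$. This proves \eqref{sum}.

Together with $\nu_{L+kK}<\infty$, the bound \eqref{sum} shows that almost surely every band $[-a,L']$ is visited only finitely often. The increments are bounded, so the alternative follows. The remaining claims follow from \eqref{steps}, since the conditions $Z_n\ge0$ and $|y_n|\le r$ can disagree only when $|Z_n|\le a$.
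\end{proof}

For $s\ge0$ put
\[
\theta=\theta(t,s)=\frac{\sqrt{\lambda^2+2\sigma^2s}-\lambda}{\sigma^2},\qquad\text{so that}\qquad\lambda\theta+\tfrac12\sigma^2\theta^2=s .
\]
We consider only those $(t,s)$ for which $\theta>0$, that is, $s>0$ or $\lambda<0$. As $(t,s)\to(t_0,0)$ we have $\theta\to0$ and $s/\theta\to0$. We adopt the convention $e^{-s\cdot\infty}=0$ also for $s=0$, and we set $u(\ell)=\E_\ell(1-e^{-sT^*})$.

\begin{proposition}\label{rough}
For each $\eps\in(0,1/2]$ there is $C_\eps$ such that, for $(t,s)$ near $(t_0,0)$ and all admissible pairs,
\[
1-e^{-(1-\eps)\theta Z^+}-C_\eps\theta R\ \le\ u\ \le\ 1-e^{-(1+\eps)\theta Z^+}+C_\eps\theta R .
\]
\end{proposition}
\begin{proof}
Use Lemma~\ref{blocks} with $\delta=\eps/2$, and let $\vartheta=(1\pm\eps)\theta$. Then
\[
\pm\big(\lambda\vartheta+\tfrac12\sigma^2\vartheta^2-s\big)=\eps\big(s+\tfrac12\sigma^2\theta\vartheta\big)\ge\tfrac13\eps\sigma^2\vartheta^2 .
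\]
For small $\theta$, $k$ times this quantity exceeds the first two error terms in \eqref{cumulant}. On a deep block $T_n^*$ increases by exactly $k$. Since $X_j\le1$, we get
\[
\pm\E_\ell(X_{j+1}-X_j\mid\ell_0,\dots,\ell_{jk})\ge-C\theta e^{-\kappa Z_{jk}}
\]
on deep blocks. By Lemma~\ref{green}, $X_J\to e^{-sT^*}$ almost surely. Now \eqref{tele}, \eqref{sum} and $s\le\theta$ give
\[
\pm\big(\E_\ell e^{-sT^*}-e^{-\vartheta D(\ell)}\big)\ge-C\theta R(\ell).
\]
By \eqref{DZ}, replacing $D$ with $Z^+$ changes only the constant.
\end{proof}

\section{\textbf{Scaling of the riddled basin at the blowout bifurcation}}

\begin{theorem}\label{main}
Let the family \eqref{skew} satisfy {\rm(H1)--(H4)}.
\begin{enumerate}
\item[(a)] For $t$ near $t_0$, the basin $\B(A_0)$ equals $\{T=\infty\}$ up to a null set. It is null if $\lambda(t)\ge0$, and it is riddled if $\lambda(t)<0$.
\item[(b)] For every admissible pair, the limit
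\[
V(\ell)=\lim_{n\to\infty}\E_\ell\log^+\frac r{|y_n|},
\]
taken along $F_{t_0}$, exists and is independent of $r$. It satisfies $|V-Z^+|\le C$.
\item[(c)] As $(t,s)\to(t_0,0)$ with $\theta>0$, uniformly over all admissible pairs,
\[
\E_\ell(1-e^{-sT})=(1+o(1))\big(1-e^{-\theta V(\ell)}\big)+o(\theta).
\]
\end{enumerate}
In particular \eqref{master} holds, with $\V=\int_YV(\ell_y)\,dy\in(0,\infty)$.
\end{theorem}

\begin{proof}
(a) The first claim follows from Lemma~\ref{green} and Fubini's theorem. We use Proposition~\ref{rough} with $\eps=1/2$. If $\lambda\ge0$, then $\theta\to0$ as $s\downarrow0$, and
\[
\PP_\ell(T^*=\infty)\le u(\ell)\le C\theta(1+Z(\ell)^+)\to0 .
\]
If $\lambda<0$, take $s=0$. Then $\PP_\ell(T^*=\infty)\ge1-e^{-\theta Z^+/2}-C\theta$. For $t$ near $t_0$ this is positive on all sufficiently deep pairs, so the basin has positive measure.

By \eqref{gain}, every pair with $Z>L$ has a descendant after $k$ steps for which $D$ is smaller by at least $\vartheta_0^{-1}\log(1+c)$. So every admissible pair has a descendant in $\mathcal K_L$. By Lemma~\ref{escape} and (H4b), it follows that $\PP_\ell(y_n\not\to0)>0$ for every $\ell$. Any non-empty open set contains the product of a cylinder and a ball. Apply the last inequality to the descendants of the lines $\ell_y$ over this cylinder, and integrate in $y$. This proves that the basin is riddled.

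\smallskip
We prove (b) and (c) together, in four steps. Let $V_n(\ell)$ denote $\E_\ell Z_n^+$ computed at $t_0$.

\emph{Step 1: $|V_n-Z^+|\le C$ for all $n$.} Use the blocks of Lemma~\ref{blocks} with $\delta=1/4$, at $t=t_0$. By \eqref{mean} and \eqref{sum}, the deep blocks contribute at most $C$ to $|\E_\ell D_{Jk}-D_0|$. So do the shallow blocks, and the others contribute nothing. Now use \eqref{steps} and \eqref{DZ}.

\emph{Step 2: given $L'>0$ and $\eta>0$, there is $n_0$ such that}
\begin{equation}\label{tail}
\E_\ell R(\ell_n)\le\eta\qquad\text{for all }\ell\in\mathcal K_{L'},\ n\ge n_0\text{ and }t\text{ near }t_0 .
\end{equation}
Take $W$ from (H4b) with $\eps=\eta/2$. At $t_0$, the proof of (a) and Lemma~\ref{green} show that almost surely $Z_n<-a$ for all large $n$. By Lemma~\ref{escape} and L\'evy's zero-one law, the chain then reaches a curve in $W$ almost surely. So for each $\ell$ this happens before some time $n_0$ with probability greater than $1-\eta/2$. That is an open condition on $(t,\ell)$. By compactness, one $n_0$ serves for all $\ell\in\mathcal K_{L'}$ and all $t$ near $t_0$. Since $\E_\ell R(\ell_n)=\PP_\ell(Z_j\ge-a\text{ for some }j\ge n)$, we obtain \eqref{tail}.

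\emph{Step 3: convergence on $\mathcal K_{L'}$.} By the Markov property,
\[
|u(\ell)-\E_\ell u(\ell_n)|\le sn .
\]
Fix $\eps\in(0,1/2]$, take $\eta=\eps/C_\eps$ in Step 2, and fix $n\ge n_0$. Apply Proposition~\ref{rough} to $\ell_n$, divide by $\theta$, and let $(t,s)\to(t_0,0)$. Here $s/\theta\to0$, and $Z_n\le L'+nK$. Moreover $\E_\ell Z_n^+\to V_n(\ell)$ uniformly on $\mathcal K_{L'}$, because only $n$ iterates are involved. Therefore
\[
(1-\eps)V_n-\eps-o(1)\le\frac u\theta\le(1+\eps)V_n+\eps+o(1)
\]
uniformly on $\mathcal K_{L'}$. By Step 1,
\[
\limsup_{(t,s)\to(t_0,0)}\ \sup_{\mathcal K_{L'}}\Big|\frac u\theta-V_n\Big|\le\eps(L'+C+1)\qquad\text{for every }n\ge n_0 .
\]
The quotient $u/\theta$ does not depend on $n$, and $\eps$ is arbitrary. Hence $V_n$ is uniformly Cauchy on $\mathcal K_{L'}$. Its limit $V$ satisfies $|V-Z^+|\le C$, and $u/\theta\to V$ uniformly on $\mathcal K_{L'}$.

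At $t_0$ we have $|\E_\ell\log^+(r/|y_n|)-V_n(\ell)|\le a\,\PP_\ell(Z_n\ge-a)\to0$. Also $\PP_\ell(|y_n|\le r)\to0$ for every allowed $r$, so the limit does not depend on $r$. This proves (b).

\emph{Step 4: uniformity in the depth.} The function $\xi\mapsto1-e^{-\xi}$ is concave and $1$-Lipschitz on $[0,\infty)$. So Proposition~\ref{rough} and $|V-Z^+|\le C$ give
\[
|u-(1-e^{-\theta V})|\le\eps(1-e^{-\theta V})+C'_\eps\theta .
\]
If $L'$ is large and $\theta$ is small, the last term is at most $\eps(1-e^{-\theta V})$ on all pairs with $Z>L'$. On $\mathcal K_{L'}$, Step 3 shows that the left side is $o(\theta)$. Finally, by Lemmas~\ref{escape} and \ref{green}, replacing $T^*$ with $T$ changes $u$ by at most $s\,\E_\ell\nu_a=o(\theta)$. This proves (c).

The function $V(\ell_y)=\log(1/|y|)+O(1)$ is non-negative, integrable on $Y$, and positive near $0$. Integrating (b) and (c) over the horizontal lines gives \eqref{master} by dominated convergence, which is justified by Step 1 and by $1-e^{-\theta V}\le\theta V$.
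\end{proof}

For $s=0$, part (c) says that the fraction of the line at height $y$ that lies in the basin is
\[
(1+o(1))\Big(1-e^{-2|\lambda|V(\ell_y)/\sigma^2}\Big)+o(|\lambda|).
\]
This is the law of \cite{O1,O2} with $\log(1/|y|)$ replaced by $V(\ell_y)$. The function $V$ is a nonlinear counterpart of the harmonic functions in \cite{GLP,GQX}. To state the remaining laws, put
\[
\Psi(c)=2\max(-c,0)+\int_1^\infty\frac{e^{-c^2v/2}}{\sqrt{2\pi v^3}}\,dv ,\qquad\text{so that}\qquad\Psi(0)=\sqrt{2/\pi}.
\]

\begin{corollary}\label{laws}
Assume {\rm(H1)--(H4)}, and let $t\to t_0$.
\begin{enumerate}
\item[(a)] If $\lambda<0$, then $m(\B(A_0))\sim2\V|\lambda|/\sigma^2$.
\item[(b)] If $\lambda>0$, then $\int T\,dm\sim\V/\lambda$.
\item[(c)] If $n\to\infty$ and $\lambda\sqrt n$ stays bounded above, then
\[
m\{T>n\}\sim\frac\V{\sigma\sqrt n}\,\Psi\Big(\frac{\lambda\sqrt n}\sigma\Big).
\]
\end{enumerate}
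\end{corollary}
\begin{proof}
Part (a) is \eqref{master} with $s=0$. For (b), divide \eqref{master} by $s$ and let $s\downarrow0$ with $t$ fixed. Then $\theta/s\to1/\lambda$ and $(1-e^{-sT})/s\uparrow T$. The $o(1)$ term in \eqref{master} is small throughout a neighbourhood of $(t_0,0)$, so (b) follows.

For (c) we may pass to a subsequence along which $\lambda\sqrt n/\sigma\to c\in[-\infty,\infty)$. Suppose that $c$ is finite, and put $\Lambda_n(v)=\sigma\sqrt n\,\V^{-1}m\{T>nv\}$. For $\xi>0$, formula \eqref{master} with $s=\xi/n$ gives
\[
\xi\int_0^\infty e^{-\xi v}\Lambda_n(v)\,dv\to\sqrt{c^2+2\xi}-c .
\]
The function $\Lambda(v)=v^{-1/2}\Psi(c\sqrt v)$ has this transform, because
\[
\xi\int_0^\infty e^{-\xi v}\Lambda(v)\,dv=2\max(-c,0)+\int_0^\infty(1-e^{-\xi v})\frac{e^{-c^2v/2}}{\sqrt{2\pi v^3}}\,dv=\sqrt{c^2+2\xi}-c .
\]
By the extended continuity theorem for Laplace transforms \cite[XIII.1]{Fe}, the integrals of $\Lambda_n$ over bounded intervals converge to those of $\Lambda$. Since $\Lambda_n$ is monotone and $\Lambda$ is continuous, $\Lambda_n(1)\to\Lambda(1)=\Psi(c)$.

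If $c=-\infty$, then $\theta(t,1/n)\sim\theta(t,0)=2|\lambda|/\sigma^2$. Subtracting \eqref{master} at $s=0$ from \eqref{master} at $s=1/n$ gives $(1-e^{-1})\,m\{n<T<\infty\}=o(|\lambda|)$. The claim now follows from (a), since $\Psi(c)\sim2|c|$ as $c\to-\infty$.
\end{proof}

\begin{remark}
The condition $\sigma>0$ cannot be dropped. If all fiber maps equal $e^ty+y^3$ near $0$, then the local basin has width of order $|\lambda|^{1/2}$.
\end{remark}

\section{\textbf{The two-parameter family}}

Let $f$ be the doubling map, let $Y=[0,1]$, and let the fiber maps be the increasing diffeomorphisms \eqref{cubic}. The normal exponents at $A_0$ and at $A_1=\I\times\{1\}$ are
\[
\lambda_0=\tfrac12\log\big[(1-\beta_1)(1+\beta_2)\big],\qquad\lambda_1=\tfrac12\log\big[\beta_1(2-\beta_2)\big].
\]
The reflection $y\mapsto1-y$ exchanges $A_0$ and $A_1$ and replaces $(\beta_1,\beta_2)$ by $(1-\beta_1,1-\beta_2)$.

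\begin{theorem}\label{family}
Let $\beta_1,\beta_2\in(0,1)$.
\begin{enumerate}
\item[(a)] Suppose $\beta_1<\beta_2$. Then $\B(A_0)\cup\B(A_1)$ has full measure. The basin $\B(A_1)$ contains almost all of $\I\times[\beta_1,1]$, so it is not riddled. The basin $\B(A_0)$ is riddled with $\B(A_1)$ if $\lambda_0<0$, and it is null if $\lambda_0\ge0$. For $\beta_1>\beta_2$ the reflected statements hold.
\item[(b)] At every point of the blowout curve $\beta_2=\beta_1/(1-\beta_1)$, $0<\beta_1<1/2$, Theorem~\ref{main} and Corollary~\ref{laws} apply to $A_0$, with
\[
\sigma=|\log(1-\beta_1)|,\qquad\V=\lim_{n\to\infty}\int\log\frac1{y_n}\,dm .
\]
By reflection they apply to $A_1$ on the curve $\beta_2=2-1/\beta_1$, $1/2<\beta_1<1$.
\item[(c)] If $\beta_1=\beta_2=\beta$, the basins of $A_0$, $\I\times\{\beta\}$ and $A_1$ have measures $\beta/2$, $1/2$ and $(1-\beta)/2$. As $(\beta_1,\beta_2)\to(\beta,\beta)$, the measure $m(\B(A_0))$ tends to $\beta/2$ within $\{\beta_1<\beta_2\}$ and to $(1+\beta)/2$ within $\{\beta_1>\beta_2\}$.
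\end{enumerate}
\end{theorem}
\begin{proof}
On a horizontal line, the maps $g_1$ and $g_2$ are applied independently with probability $1/2$ each, and
\[
\E(y_{n+1}-y_n\mid y_0,\dots,y_n)=\tfrac12(\beta_2-\beta_1)\,y_n(1-y_n).
\]
So $y_n$ is a bounded sub- or supermartingale, and it converges almost surely. Both maps are used infinitely often, so the limit is a common fixed point. Off the diagonal it is $0$ or $1$.

(b) On the curve we have $\beta_1<\beta_2$. This is a step case with $d=1$, and $\log Q$ takes the values $\pm\log(1-\beta_1)$. Thus (H1)--(H3) hold with the stated $\sigma$. Choose $c\in(\beta_1,\beta_2)$ and put $Y_1=[c,1]$. Both maps satisfy $g_i(c)>c$, so Lemma~\ref{criteria}(i) gives (H4b). Since $g_2^n(y)\to\beta_2$ for $0<y<1$, condition (H4a) holds too. By Theorem~\ref{main}(a), $y_n\to1$ almost everywhere at the critical parameter. The difference $\log(1/y_n)-\log^+(r/y_n)$ therefore tends to $0$ boundedly, which gives the formula for $\V$.

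(a) The interval $[\beta_1,1]$ is invariant under both maps, so almost every orbit starting there tends to $1$. Iterating $g_2$ brings any $y>0$ into this interval. Hence $\B(A_1)$ meets every non-empty open set in positive measure.

If $\lambda_0<0$, apply the proof of Lemma~\ref{criteria}(ii) at $y=0$. Orbits starting near $0$ stay near $0$ with positive probability, and then they converge to $0$. If $\lambda_0>0$, almost every orbit in $\B(A_0)$ would satisfy $\frac1n\log y_n\to\lambda_0>0$. This is impossible, so the basin is null. The case $\lambda_0=0$ is covered by (b).

(c) On the diagonal $y_n$ is a martingale, and $[0,\beta]$ and $[\beta,1]$ are invariant. A point $y<\beta$ thus tends to $0$ with probability $1-y/\beta$, and to $\beta$ otherwise. Integration and reflection give the three measures.

Now let $\beta_1<\beta_2$, and let $P(y)$ be the probability that $y_n\to0$. For $y\ge\beta_1$ it vanishes. For $y<\beta_1$, stop the submartingale when it first enters $[\beta_1,1]$. At that time it is at most $\beta_2$, so $y\le\beta_2(1-P(y))$.

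For the opposite bound, fix $y<\beta$ and $\eps,\delta>0$. At $(\beta,\beta)$, for a large fixed $n$, we have $y_n<\delta$ with probability greater than $1-y/\beta-\eps$. This persists for nearby parameters. Since $\lambda_0=\frac12\log(1-\beta^2)<0$ at $(\beta,\beta)$, the proof of Lemma~\ref{criteria}(ii) shows that $P\ge1-\eps$ on $(0,\delta)$, for small $\delta$ and all nearby parameters with $\beta_1<\beta_2$. Hence $P(y)\to(1-y/\beta)^+$ for $y\ne\beta$, and $m(\B(A_0))\to\beta/2$. The other limit follows by reflection.
\end{proof}

\begin{remark}
The riddling theorem in Section 5 of the arXiv version of \cite{RGZK} concerns parameters with $\lambda_0,\lambda_1<0$. It states that $\B(A_0)$ is riddled with $\B(A_1)$ when $\beta_1\le1/2$, and that the reverse holds when $\beta_1\ge1/2$. By Theorem~\ref{family}(a), these conditions must be replaced by $\beta_1<\beta_2$ and $\beta_1>\beta_2$ respectively. For example, $(\beta_1,\beta_2)=(0.6,0.8)$ satisfies the hypotheses of the second statement, but $\B(A_0)$ does not meet $\I\times[0.6,1]$. The statements of \cite{RGZK} on local riddling are not affected by this example.
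\end{remark}

\begin{remark}
The verification of (H1)--(H4) in part (b) applies to every $C^2$-continuous family of fiber maps satisfying conditions (I1)--(I3) of \cite{RGZK}. It is enough that $\beta_1<\beta_2$, $g_1'(0)g_2'(0)=1$ and $g_1'(0)\ne1$ at the critical parameter.
\end{remark}

\section{\textbf{Conclusion}}

Under (H1)--(H4), three numbers describe a hysteretic blowout to first order. The linearization along the invariant subspace supplies $\lambda$ and $\sigma^2$, and the whole nonlinear dynamics enters through $\V$. They determine the volume of the riddled basin, the mean lifetime of the transient, and the lifetime distribution in the critical window. For the family \eqref{cubic}, the basin volume vanishes linearly at the blowout curves and jumps at the diagonal.

The proof gives no rate for the error terms. It also relies on the skew product structure and on uniform expansion in the base. We have not treated systems without these properties.

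\end{document}
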